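\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cost}{cost}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[Stable Commutator Length in Right-Angled Artin Groups]{On the Computability of Stable Commutator Length in Right-Angled Artin and Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20F12; Secondary 20F10, 20F36}
\keywords{Stable commutator length, right-angled Artin group, graph product, quadratic equations, linear programming}

\begin{document}

\begin{abstract}
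We give an algorithm that computes stable commutator length, to any prescribed precision, in every right-angled Artin group and, more generally, in every graph product of cyclic groups. The proof approximates the solvability of large quadratic systems of equations with constraints by a finite linear programme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The commutator length $\cl(g)$ of an element $g$ of a group is the least $h$ for which the equation $[x_1,y_1]\cdots[x_h,y_h]=g$ has a solution. The stable commutator length $\scl(g)$ is the limit of $\cl(g^n)/n$. By a theorem of C.~Bavard \cite{Bav}, it is dual to the homogeneous quasimorphisms of the group, and so it connects quadratic equations with bounded cohomology. We refer to \cite{Cal1} for the general theory, and recall here only what is known about computing it.

\subsubsection*{\textbf{General groups}}
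In a recursively presented group one can list all expressions of powers of $g$ as products of commutators. This gives upper bounds that converge to $\scl(g)$, but it gives no estimate of the error. N.~Heuer \cite{H2} proved that every non-negative real number which can be approximated from above by an algorithm occurs as a stable commutator length in such a group. In particular, $\scl(g)$ need not be a computable number. Transcendental values in finitely presented groups were found by D.~Zhuang \cite{Zh}.

\subsubsection*{\textbf{Free groups and graphs of groups}}
M.~Culler \cite{Cul} computed commutator length in free groups by means of surfaces. D.~Calegari \cite{Cal2} showed that stable commutator length in a free group is the value of a finite linear programme. His theorem was extended to free products of abelian and of cyclic groups \cite{Cal3,Wal}, and by L.~Chen \cite{Ch1,Ch2} to free products and certain graphs of groups whose vertex groups have vanishing $\scl$. As A.~Marchand observes in \cite{Mar}, all these examples are essentially one-dimensional.

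\subsubsection*{\textbf{Right-angled Artin groups}}
Equations over right-angled Artin groups are decidable, by a theorem of V.~Diekert and A.~Muscholl \cite{DM}. Hence each single value $\cl(g^n)$ can be computed. Heuer \cite{H1} proved that $\scl(g)\ge 1/2$ for $g\ne1$. The work closest to ours is that of Chen and Heuer \cite{CH}, who obtained lower bounds for integral chains and computed $\scl$ for chains supported on the vertex groups of a graph product. To the best of our knowledge, no algorithm was known that approximates $\scl$ of an arbitrary element, for instance in the group defined by a pentagon.

\bigskip

In this paper we give such an algorithm. Let us explain the difficulty. A surface mapped to a free group is described by disjoint arcs that join the letters of its boundary, and so it has only finitely many kinds of local pieces. Over a right-angled Artin group, arcs of commuting generators may cross. The number of crossings is not controlled by the topology of the surface.

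We do not try to bound the number of crossings. We regard the surface as a large quadratic system of equations in which every variable is confined to the subgroup generated by some set of generators, its \emph{type}. We then remove the types one at a time, beginning with the largest. The equations of a maximal type form a surface, and all that matters about this surface is its genus and its boundary. We replace it by another surface whose edges are products of boundedly many elements of smaller types. Up to a small error, the genera of the two surfaces can be compared by one linear inequality. The new surface is then broken into equations of smaller types. For this last step we use the cancellation schemes of M.~Casals-Ruiz and I.~Kazachkov \cite{CK1}, and their device of recording crossings as commutation constraints \cite{CK2}. When no types are left, only linear inequalities remain.

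Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:schemes} we introduce schemes, which are finite descriptions of infinite families of quadratic systems, and reductions between them. The reductions are constructed in Sections \ref{sec:var} and \ref{sec:cells}. In Section \ref{sec:main} we deduce the following result.

\begin{thm*}
There is an algorithm which, given a finite graph, a graph product $W$ of cyclic groups over it, a rational chain $c$ in $W$ and a rational number $\delta>0$, decides whether $\scl_W(c)$ is finite and, if it is, finds a rational number that differs from $\scl_W(c)$ by at most $\delta$.
\end{thm*}

The theorem covers all right-angled Artin groups and all right-angled Coxeter groups. It computes $\scl$ as a real number. We do not decide whether the value is rational, and we make no claim of efficiency.

\section{Preliminaries}\label{sec:prelim}

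\subsection{Stable commutator length}

Let $H$ be a group. We say that a tuple $(w_1,\dots,w_s)$ of elements of $H$ has \emph{genus at most $g$} if some product of conjugates of the $w_i$, one for each $i$, is a product of $g$ commutators. The factors of such a product can be put in any order by changing the conjugators. Let $\cl(w_1,\dots,w_s)$ be the least such $g$.

An integral chain is a formal sum $c=g_1+\dots+g_q$, where $-g$ stands for $g^{-1}$. If $c$ vanishes in $H_1(H;\mathbb Q)$, then
$$
\scl_H(c)=\lim_{n\to\infty}\frac{\cl(g_1^n,\dots,g_q^n)}{n},
$$
the limit being taken over those $n$ for which the numerator is finite. Otherwise $\scl_H(c)=\infty$.

We use the following facts, see \cite[Section 2.6]{Cal1}. The function $\scl_H$ is subadditive and homogeneous, and so extends to rational chains. It does not increase under homomorphisms. It does not change if one adds to $c$ a chain $g^n-ng$ or $hgh^{-1}-g$. If a compact oriented surface $S$ maps to a $K(H,1)$ with boundary $c$, then
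\begin{equation}\label{eq:surf}
\scl_H(c)\le-\chi^-(S)/2,
\end{equation}
where $\chi^-$ is the Euler characteristic after discs and spheres are discarded. In particular, a product of $g$ commutators has $\scl$ at most $g$, and
\begin{equation}\label{eq:pants}
\scl_H\bigl((h_1\cdots h_r)-h_1-\dots-h_r\bigr)\le r/2 .
\end{equation}

\subsection{Right-angled Artin groups}\label{sec:raag}

Fix a finite simplicial graph with vertex set $V$. The right-angled Artin group $A$ is generated by $V$, subject to the relations $[a,b]=1$ for adjacent $a$ and $b$. For $U\subseteq V$ let $A_U$ be the subgroup generated by $U$. It is the right-angled Artin group of the full subgraph on $U$, and geodesic words for its elements involve only letters from $U^{\pm1}$.

A word that represents $1$ can be reduced to the empty word by two moves: interchanging consecutive letters whose generators are adjacent, and deleting consecutive inverse letters; see \cite{Cha}. Pair the letters that are deleted together, and call two pairs \emph{linked} if their letters alternate in the word. Linked pairs can become unlinked only through an interchange. Hence \emph{the generators of linked pairs are adjacent}.

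We also use dissections, as in \cite{CW}. A \emph{dissection} of a compact oriented surface over $A_U$ consists of a properly embedded, co-oriented, compact $1$-manifold for every $a\in U$. Its components are the \emph{$a$-arcs} and the \emph{closed $a$-curves}. These manifolds are in general position, and those of distinct generators meet only if the generators are adjacent. Reading the crossings along a path gives an element of $A_U$, its \emph{label}, which depends only on the homotopy class of the path relative to its ends.

Suppose that a tuple of words $(w_1,\dots,w_s)$ has genus at most $g$ in $A_U$. Then the connected surface of genus $g$ with $s$ boundary components has a dissection whose boundary reads these words letter by letter. To obtain it, map the surface to the presentation complex of $A_U$ and pull back the hyperplanes.

\subsection{Quadratic systems}\label{sec:quad}

A \emph{quadratic system} over a group $H$ is a finite family of cyclic words, called \emph{cells}, in elements of $H$ and variables. Every variable occurs exactly twice in the family, once with each exponent $\pm1$. An assignment of values to the variables gives each cell a value, defined up to conjugacy. The non-trivial values of cells are the \emph{defects} of the assignment. A \emph{solution} is an assignment without defects.

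The cells and the variables are the vertices and the edges of a graph, and the system is \emph{connected} if this graph is. A \emph{corner} is the subword, possibly empty, between two consecutive occurrences of variables in a cell. A cell without variables has one corner. The \emph{successor} of the corner that precedes $x^{\pm1}$ is the corner that follows $x^{\mp1}$. The cycles of the successor map are the \emph{circles} of the system. The value of a circle is the product of its corners; it does not depend on the assignment.

Take a polygon for each cell, with one side for each corner and one for each occurrence of a variable, and glue the two sides of each variable. This gives an oriented surface whose boundary components are the circles. For a connected system with $F$ cells, $E$ variables and $b$ circles, the genus $g$ of this surface, called the \emph{genus of the system}, satisfies
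\begin{equation}\label{eq:euler}
2g=2-b+E-F .
\end{equation}

\begin{lem}\label{lem:standard}
Consider a connected quadratic system of genus $g$ whose circles have values $w_1,\dots,w_b$.
\begin{enumerate}
\item If an assignment has defects $d_1,\dots,d_t$, then $(w_1,\dots,w_b,d_1^{-1},\dots,d_t^{-1})$ has genus at most $g$.
\item Let $B$ be a product of conjugates of $w_1,\dots,w_b$, one of each, and let $P$ be a product of $g$ commutators. Then there is an assignment in which one cell has value conjugate to $BP$ and all other cells have value $1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), remove a disc from every defective cell. The assignment defines a homomorphism from the fundamental group of the remaining surface to $H$. Now apply the standard presentation of this group.

For (2), remove a disc from one cell. By the same presentation, there is a homomorphism that takes the circles to conjugates of the $w_i$, and a loop round the chosen cell to a conjugate of $BP$. Represent it by a labelling of the edges. The circles are disjoint, so we can change the labelling by a coboundary until every corner has its prescribed value.
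\end{proof}

\section{Constrained quadratic systems and schemes}\label{sec:schemes}

The purpose of this section is to set up a language in which infinitely many quadratic systems can be transformed at once, and to state the main technical result, Proposition \ref{prop:main}.

\subsection{Constrained systems and their cost}

\begin{defn}
A \emph{constrained system} $X$ is a quadratic system over $A$, with coefficients in $V^{\pm1}$, in which every cell and every variable has a \emph{type}, a subset of $V$. The type of a coefficient $a^{\pm1}$ is $\{a\}$. The type of a cell must contain the types of all its letters. Assignments are required to give a variable of type $T$ a value in $A_T$.

The \emph{cost} of an assignment with defects $d_1,\dots,d_t$ is $t+\scl_A(d_1+\dots+d_t)$. We write $\cost(X)\in[0,\infty]$ for the infimum of the costs of all assignments.
\end{defn}

\begin{lem}\label{lem:subdiv}
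Suppose that the cells of $X'$ are distributed among the cells of $X$. Suppose that every assignment of $X'$ determines an assignment of $X$ in which the value of each cell is a product of conjugates of the values of the cells allotted to it, one of each. Then $\cost(X)\le2\cost(X')$.
\end{lem}
\begin{proof}
Take an assignment of $X'$ with $t$ defects. The assignment of $X$ has at most $t$ defects. By (\ref{eq:pants}), the two sums of defects differ by a chain with $\scl$ at most $t/2$.
\end{proof}

For example, replace an occurrence $y^{e}$ in a cell by $y_1^{e}$, where $y_1$ is a new variable of the same type as $y$, and add the \emph{copying cell} $y^{e}y_1^{-e}$ of this type. This does not affect solvability. Lemma \ref{lem:subdiv} applies to the result of any number of such operations.

\subsection{Schemes and models}

\begin{defn}
A \emph{scheme} $\cS$ consists of finitely many \emph{colours} and finitely many \emph{tiles}.

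The colours come in opposite pairs. Each colour has a finite list of \emph{slots}, and each slot has a type and a sign. The opposite colour has the same types and the opposite signs.

A tile has finitely many typed cells and finitely many coloured \emph{ports}. Each variable of a tile either occurs in it twice, with opposite exponents, or occurs once and occupies a slot of a port, with the corresponding type and sign. Every slot of every port is occupied exactly once.

A \emph{model} of $\cS$ is a finite graph $\Lambda$ obtained from copies of tiles, which are its vertices, by joining all the ports in pairs of opposite colours. Identifying the variables in corresponding slots gives a constrained system $X(\Lambda)$.
\end{defn}

We call $\Lambda$ \emph{solvable} if $X(\Lambda)$ has a solution, and we put $\cost(\Lambda)=\cost(X(\Lambda))$. Let $|\Lambda|$ be the number of vertices of $\Lambda$, and let $v(\Lambda)$ be the vector that counts the copies of each tile. A non-negative integer vector comes from a model if and only if it is \emph{balanced}, that is, it gives equally many ports to opposite colours. This is a linear condition.

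By a \emph{cover} we mean a covering of graphs of constant finite degree, not necessarily connected. A cover of a solvable model is a solvable model, and its vector is a multiple of the original one. Since free groups are residually finite, every model has covers of arbitrarily large girth.

\subsection{Reductions}

An \emph{extension} of $\cS$ is a scheme $\cS'$ whose tiles and colours are divided into \emph{old} and \emph{new} ones, as follows. Every old colour lies over a colour of $\cS$, and its opposite lies over the opposite colour. Every old tile lies over a tile of $\cS$, and its ports of old colours correspond bijectively to the ports of that tile, compatibly with colours. New tiles have only ports of new colours. Nothing is required of the cells or of the slots.

Deleting the new tiles and edges from a model $\Lambda'$ of $\cS'$ leaves a graph which is a model of $\cS$. We call it the \emph{shadow} of $\Lambda'$. Its vector depends linearly on $v(\Lambda')$, and the shadow of a cover is a cover of the shadow.

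\begin{defn}
An \emph{$\eps$-reduction} of $\cS$ consists of an extension $\cS'$, an integer $K\ge1$, and finitely many homogeneous, non-strict, rational linear inequalities on $v(\Lambda')$. The models that satisfy these inequalities are called \emph{admissible}. We require the following.
\begin{itemize}
\item[(R1)] Every solvable model of $\cS$ has a cover which is the shadow of a solvable admissible model of $\cS'$.
\item[(R2)] If $\Lambda'$ is admissible and has shadow $\Lambda$, then
$$
|\Lambda'|\le K|\Lambda| \quad\text{and}\quad \cost(\Lambda)\le K\cost(\Lambda')+\eps|\Lambda| .
$$
\end{itemize}
\end{defn}

Reductions can be composed. Suppose that an $\eps$-reduction from $\cS$ to $\cS'$ with constant $K$ is followed by an $\eps'$-reduction from $\cS'$ to $\cS''$ with constant $K'$. Call a model of $\cS''$ admissible if both it and its shadow are admissible. This gives an $(\eps+K^2\eps')$-reduction from $\cS$ to $\cS''$ with constant $KK'$.

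\begin{prop}\label{prop:main}
For every scheme $\cS$ and every rational $\eps>0$ one can effectively construct an $\eps$-reduction of $\cS$ to a scheme all of whose cells have empty type.
\end{prop}

Every model of the latter scheme has cost $0$. The proposition is proved in Section \ref{sec:proof}.

\subsection{Records and markers}\label{sec:records}

We describe two ways of storing information in an extension. Both are familiar from the theory of subshifts of finite type.

\subsubsection*{Records}
A \emph{pattern} is a finite rooted tree $T$ assembled from tiles of $\cS$, with some ports left free, together with some further finite data. A \emph{placement} of $T$ in a model is a map of graphs that preserves tiles and ports. It is determined by the image of any one vertex.

Fix a finite list of patterns. Form an extension whose tiles are tiles of $\cS$ equipped with a set of pairs $(T,t)$, where $t$ is a vertex of $T$ that carries the same tile. To the colour of a port add the set of pairs $(T,e)$ such that $(T,t)$ is written on the tile and the oriented edge $e$ of $T$ leaves $t$ through this port. In the opposite colour all these edges are reversed.

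Any set of placements in a model of $\cS$ can be \emph{recorded} in this way. Conversely, in any model of the extension, a pair $(T,t)$ written at a vertex extends to a unique placement of $T$ that is recorded at all of its vertices. Indeed, the colours allow us to extend it across one edge at a time, and $T$ has no cycles.

\subsubsection*{Markers}
A \emph{$k$-marking} of a graph is a function from its vertices to $\{0,\dots,k\}$ such that every vertex of positive value has a neighbour of smaller value. The vertices of value $0$ are the \emph{markers}. Every component contains a marker.

A connected graph with $n$ vertices has a $k$-marking with at most $1+n/k$ markers. To see this, sort the vertices by their distance from a base vertex modulo $k$. Mark the base vertex and the smallest class, and take the distance to the marked set.

We shall mark graphs whose vertices are cells and whose edges are variables. If the values at both ends of a variable are written in the colour of its port, then the defining condition can be checked in each tile separately.

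\section{Removing the variables of a maximal type}\label{sec:var}

Throughout this section $U\subseteq V$ has at least two elements. A type is \emph{proper} if it is a proper subset of $U$, and an element of $A_U$ is \emph{proper} if it lies in $A_T$ for a proper type $T$. Our aim is the following statement.

\begin{prop}\label{prop:var}
Let $U$ be maximal, with respect to inclusion, among the types of cells of $\cS$. For every rational $\eps>0$ one can effectively construct an $\eps$-reduction of $\cS$ to a scheme $\cS'$ without variables of type $U$. The type of each cell of $\cS'$ is a subset of $U$ or the type of a cell of $\cS$.
\end{prop}

\subsection{Sheets}

A \emph{sheet} for $(w_1,\dots,w_s)$ is a quadratic system in which every cell is a product of at most four \emph{sides}. A side is either an occurrence of a variable or a \emph{hole} $z_iw_iz_i^{-1}$, and there is exactly one hole for each $i$. A solution of a sheet includes a choice of the conjugators $z_i$. The $z_i$ are not counted as variables: when we speak of circles, connectedness or genus, holes are treated as coefficients.

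\begin{lem}\label{lem:sheet}
There is an absolute integer constant $C_0$ with the following property. Let $(w_1,\dots,w_s)$, $s\ge1$, have genus at most $g$ in $A_U$. Suppose that $w_i$ is a product of $n_i$ proper elements, where $1\le n_i\le\rho$. Put $N=g+\sum n_i$ and let $k\ge1$. Then there is a connected sheet of genus $g$ for $(w_1,\dots,w_s)$, with $F$ cells and $E$ variables, such that
$$
F\le C_0N,\qquad E-F\le2g-1+C_0N/k .
$$
It has a solution in which every variable and every $z_i$ is a product of at most $(2k+1)\rho$ proper elements.
\end{lem}
\begin{proof}
Write each of the proper factors as a geodesic word. Take a dissection of a connected surface $S$ of genus $g$ whose boundary reads the resulting words $w_1,\dots,w_s$. Mark a point of $\partial S$ at the beginning of each factor. Fix $a\in U$ and erase all closed $a$-curves. What remains is a dissection with the same boundary words.

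\emph{Step 1: a cellulation with proper labels.} We use the usual count of parallelism classes of arcs. Cut $S$ along the $a$-arcs. For a resulting region $Q$, let $e(Q)$ be the number of its sides along $a$-arcs and $p(Q)$ the number of its marked points. Put
$$
\iota(Q)=e(Q)/2+p(Q)-\chi(Q).
$$
Then $\sum_Q\iota(Q)=\sum n_i-\chi(S)\le2N$.

Every boundary component of a region contains a marked point or a side along an $a$-arc. No region is a disc with $(e,p)=(1,0)$. Indeed, such a disc would give a subword $a^{\pm1}ua^{\mp1}$ of one geodesic factor in which $u$ equals the label of a path parallel to an $a$-arc, so that $u$ commutes with $a$. A disc with $(e,p)=(0,1)$ is the whole of $S$. Call the discs with $(e,p)=(2,0)$ \emph{thin}. Every other region satisfies $\iota\ge1/2$ and $1+e+p+|\chi|\le10\,\iota$. Hence the sum of $1+e+p+|\chi|$ over the regions that are not thin is $O(N)$.

The $a$-arcs and the thin regions between them form chains. No chain closes up, since every component of $\partial S$ has a marked point. So each chain ends on two sides of regions that are not thin, and there are $O(N)$ chains. Thicken each chain to a rectangle. Two sides of the rectangle miss the $a$-arcs, so their labels lie in $A_{U\setminus\{a\}}$. Each of the other two lies in $\partial S$ and reads a subword of a single proper factor.

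Triangulate the rest of $S$ with $O(N)$ triangles, so that the only vertices on its boundary are the marked points and the corners of the rectangles. The new edges miss the $a$-arcs. We have obtained a cellulation of $S$ of size $O(N)$ in which every edge has a proper label.

\emph{Step 2: the boundary.} Suppose that the $i$-th boundary component has $r$ edges. Attach a polygon with $r+1$ sides along these edges, starting at the first marked point. Its free side is a loop, which we label $w_i$. Subdivide the polygon by the diagonals from its first vertex, and label them by the corresponding prefixes of $w_i$.

The surface is still homeomorphic to $S$. It has at most $C_0N$ faces and at most $C_0N$ vertices, for an absolute constant $C_0$. Each face has at most four sides, and the product of the labels round it is trivial. Each label is a product of at most $\rho$ proper elements.

\emph{Step 3: contraction.} Choose a $k$-marking of the $1$-skeleton with $\nu\le1+C_0N/k$ markers. Join every other vertex to a neighbour of smaller value. This gives a spanning forest of depth at most $k$ with one marker in each tree.

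For a vertex $u$, let $h_u$ be the label of the path in the forest from the marker to $u$. Replace the label $x$ of an edge from $u$ to $u'$ by $h_uxh_{u'}^{-1}$. The product round each face is still trivial, the edges of the forest have label $1$, and the boundary loops have labels $z_iw_iz_i^{-1}$. All labels and all $z_i$ are products of at most $(2k+1)\rho$ proper elements.

Cap the boundary loops with discs and contract the forest. We get a cellulation of the closed surface of genus $g$ with $\nu$ vertices. Its faces other than the caps form a sheet, and the labels form a solution of it. The sheet is connected, because each cap has only one side. Its circles correspond to the $\nu$ vertices. Since $\nu-(E+s)+(F+s)=2-2g$, it has genus $g$, and $E-F=2g-2+\nu$.
\end{proof}

\subsection{Construction of the extension}\label{sec:constr}

Let $\cS$ and $U$ be as in Proposition \ref{prop:var}. We speak of \emph{$U$-cells} and \emph{$U$-variables} for those of type $U$. By maximality, $U$-variables occur only in $U$-cells. All other letters of $U$-cells have proper types, and we call them \emph{outer} letters.

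In a model, regard the $U$-cells as a quadratic system in the $U$-variables, with the outer letters in the role of coefficients. Its connected components are the \emph{clusters}. Corners, circles and genus of clusters always refer to this system.

The \emph{size} of a cell is its length plus one, and the size of a set of cells is the sum of their sizes. Let $\lambda$ be the largest size of the set of cells of a tile. Put $C_1=6C_0+3$, choose an integer $k\ge\max\{2,\,5C_1\lambda/\eps\}$, and put $\rho=2k\lambda$ and $R=(2k+1)\rho$.

To \emph{spell} a sheet is to replace each of its variables and each $z_i$ by a product of $R$ new variables of proper types. We give the cells of a spelt sheet type $U$. Its genus and its number of variables will always mean those before spelling.

\subsubsection*{The records}
We use three kinds of patterns, each with at most $2k$ vertices.
\begin{enumerate}
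\item A \emph{small cluster} is a set of at most $k$ $U$-cells of the tree that forms a cluster within the tree. The pattern also specifies a spelt connected sheet for the circles of this cluster. The sheet has at most $3C_0k\lambda$ cells, and its genus is that of the cluster.
\item A \emph{closed segment} is a sequence of fewer than $k$ corners that forms a circle within the tree.
\item An \emph{open segment} is a sequence of between $k$ and $2k$ distinct corners, each of which is the successor of the previous one within the tree.
\end{enumerate}
The \emph{word} of a segment is the product of its corners.

We keep only the tiles in which every $U$-cell satisfies one of two conditions, where records are counted with multiplicity. Either it belongs to exactly one recorded small cluster, and none of its corners belongs to a recorded segment. Or it belongs to no recorded small cluster, and each of its corners belongs to exactly one recorded segment. In the second case we call the cell \emph{large}. We also store a $k$-marking of the graph formed by the large cells and their $U$-variables.

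By Section \ref{sec:records}, the following holds in every model made of these tiles. Each cluster either is a copy of a recorded small cluster or consists of large cells; in the second case we call it large. Each circle of a large cluster either is a closed segment or is a concatenation of open segments.

\subsubsection*{The new tiles}
A new tile contains one cell of a spelt sheet, whose holes are made from words of segments, and it has one port for each side. The port of a variable side carries the $R$ variables that spell it. The port of a hole $zwz^{-1}$ carries the variables of $w$, while the variables that spell $z$ stay inside the tile. The colour of this port specifies the coefficients, types and exponents of the letters of $w$. The opposite colour is used only for an extra port that we add at the root of every recorded segment with such a word.

We take all new tiles of this form. In every model they make up a spelt sheet, possibly disconnected, for the words of all recorded segments. We call it the \emph{common sheet}, and we store a $k$-marking of it as well.

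\subsubsection*{The cells of the old tiles}
Delete all $U$-cells and all slots of type $U$. At the root of each recorded small cluster, insert the spelt sheet specified by its pattern.

Every occurrence of an outer letter in a deleted cell now reappears in exactly one hole, either in the sheet of its small cluster or in the common sheet. If this letter is a variable, we carry it from its original tile to the root of its pattern by copying cells, using extra slots along the edges of the pattern. This is prescribed by the records, so it can be done in each tile separately.

\subsubsection*{The inequalities}
For a model, let $N$ be the total size of the large cells. Let $F_Y$, $E_Y$ and $M_Y$ be the numbers of cells, $U$-variables and markers in the large clusters. Let $F_\Sigma$, $E_\Sigma$ and $M_\Sigma$ be the numbers of cells, variables and markers in the common sheet. Let $s$ be the number of segments and $o$ the number of open segments. All of these are linear functions of the vector of the model. We call the model admissible if
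\begin{align}
F_\Sigma&\le C_1N,\label{eq:a1}\\
M_Y+o&\le C_1N/k,\label{eq:a2}\\
E_\Sigma-F_\Sigma+M_\Sigma&\le E_Y-F_Y-s+C_1N/k.\label{eq:a3}
\end{align}

This completes the construction of $\cS'$. It is effective, and the types are as required.

\subsection{Proof of Proposition \ref{prop:var}}

\subsubsection*{Condition {\rm(R1)}}
Take a solvable model of $\cS$, pass to a cover of girth greater than $2k$, and fix a solution. Every connected subgraph with at most $2k$ vertices is now a tree.

Consider a cluster with at most $k$ cells. By Lemma \ref{lem:standard}(1), the genus of the tuple of values of its circles is at most the genus of the cluster. Apply Lemma \ref{lem:sheet}, counting an empty word as one trivial factor. The quantity $g+\sum n_i$ is at most three times the size of the cluster, and so at most $3k\lambda$. Spell the resulting sheet according to its solution, and record the cluster with this sheet.

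Now let $Y$ be a cluster with more than $k$ cells, of genus $g$ and with $b$ circles. We check (\ref{eq:a1})--(\ref{eq:a3}) for $Y$ alone, so for the moment $N$, $s$, $o$ and the other quantities refer to $Y$. Note that $N>k$.

Record each circle with fewer than $k$ corners as a closed segment, and cut the other circles into open segments. Then $o\le N/k$ and $b\ge s-o$. Choose a $k$-marking of $Y$ with $M_Y\le2N/k$. This gives (\ref{eq:a2}).

The tuple of values of the circles has genus at most $g$, and hence so does the tuple of values of the segments. Lemma \ref{lem:sheet} gives a solvable sheet for the segments with $F_\Sigma\le3C_0N$, which proves (\ref{eq:a1}). Choose a $k$-marking of this sheet with $M_\Sigma\le1+3C_0N/k$. By (\ref{eq:euler}),
$$
E_\Sigma-F_\Sigma+M_\Sigma\le2g+6C_0N/k\le2+E_Y-F_Y-s+o+6C_0N/k ,
$$
and (\ref{eq:a3}) follows.

Spell these sheets according to their solutions, and let their union be the common sheet. We obtain a solvable model of $\cS'$ whose shadow is the chosen cover. Adding up the inequalities for the separate clusters shows that it is admissible.

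\subsubsection*{Condition {\rm(R2)}}
Let $\Lambda'$ be any admissible model, with shadow $\Lambda$. Since $N\le\lambda|\Lambda|$, inequality (\ref{eq:a1}) gives $|\Lambda'|\le(1+C_1\lambda)|\Lambda|$.

Let $X^\circ$ be the system $X(\Lambda')$ without the copying cells introduced above, the outer variables being written directly in the holes. By Lemma \ref{lem:subdiv}, $\cost(X^\circ)\le2\cost(\Lambda')$.

Fix an assignment of $X^\circ$. It gives values to all variables of $X(\Lambda)$ other than the $U$-variables. The cells of $X(\Lambda)$ that are not $U$-cells have the same values in both systems. We choose the values of the $U$-variables by applying Lemma \ref{lem:standard} in the group $A_U$.

Consider first a small cluster, of genus $g$. Each circle of its sheet is a product of holes. So Lemma \ref{lem:standard}(1), applied to the sheet, gives a relation $BD=P$. Here $B$ is a product of conjugates of the values of the circles of the cluster, $D$ is a product of conjugates of the inverses of the defects of the sheet, and $P$ is a product of $g$ commutators. By Lemma \ref{lem:standard}(2), the cluster has an assignment with at most one defect, conjugate to $BP^{-1}=BD^{-1}B^{-1}$. This is a product of conjugates of the defects of the sheet. In particular, it is trivial if the sheet has no defects.

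Now let $Y_1,\dots,Y_m$ be the large clusters, of genera $g_1,\dots,g_m$. Then $m\le M_Y$. If $m=0$, the common sheet is empty by (\ref{eq:a1}), so assume that $m\ge1$. Let $\gamma$ be the sum of the genera of the components of the common sheet. Each of these components has at least one circle and at least one marker, and each circle of a large cluster contains a segment. Hence (\ref{eq:euler}) gives
$$
2\gamma\le E_\Sigma-F_\Sigma+M_\Sigma,\qquad 2\sum_jg_j\ge E_Y-F_Y-s .
$$
By (\ref{eq:a3}), the number $g_0=\max\{0,\gamma-\sum_jg_j\}$ is at most $C_1N/k$.

Let $d_1,\dots,d_t$ be the defects in the common sheet, and let $u_1,\dots,u_o$ be the values of the open segments. Apply Lemma \ref{lem:standard}(1) to every component of the common sheet, multiply the resulting relations, and reorder the conjugates. We obtain
\begin{equation}\label{eq:rel}
B_1\cdots B_m\,D=P_0P_1\cdots P_m .
\end{equation}
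Here $B_j$ is a product of conjugates of the values of the closed segments of $Y_j$. The element $D$ is a product of conjugates of $u_1,\dots,u_o,d_1^{-1},\dots,d_t^{-1}$. Each $P_j$ is a product of $g_j$ commutators, some of which may be trivial.

Let $L_j$ be the product of the values of those circles of $Y_j$ that are not closed segments. It is a product of the values of the open segments of $Y_j$. By Lemma \ref{lem:standard}(2), $Y_j$ has an assignment in which all cells but one are trivial and the remaining cell has value conjugate to $f_j=B_jL_jP_j^{-1}$. Put
$$
\beta=\sum_{j=1}^m(B_j-P_j)+\sum_{i=1}^ou_i .
$$
By (\ref{eq:pants}), applied to the products $f_j$ and to the relation (\ref{eq:rel}),
$$
\scl_A\Bigl(\sum_jf_j-\beta\Bigr)\le\frac{2m+o}{2},\qquad
\scl_A\Bigl(\beta-P_0-\sum_id_i\Bigr)\le\frac{2m+o+t+1}{2}.
$$
Since $\scl_A(P_0)\le g_0$ and $m\ge1$, it follows that
$$
\scl_A\Bigl(\sum_jf_j-\sum_id_i\Bigr)\le3m+o+g_0+t/2 .
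$$

We have constructed an assignment of $X(\Lambda)$. If the assignment of $X^\circ$ has $t^\circ$ defects in all, then the new one has at most $t^\circ+m$. The two sums of defects differ by a chain with $\scl$ at most $3m+o+g_0+t^\circ/2$. Using (\ref{eq:a2}) and the choice of $k$, we get
$$
\cost(\Lambda)\le2\cost(X^\circ)+4m+o+g_0\le4\cost(\Lambda')+5C_1N/k\le4\cost(\Lambda')+\eps|\Lambda| .
$$
Thus (R2) holds with $K=4+C_1\lambda$. \qed

\section{Removing the cells of a maximal type}\label{sec:cells}

In this section we remove the cells of a maximal type $U$, first when $|U|\ge2$ and then when $|U|=1$. This completes the proof of Proposition \ref{prop:main}.

\subsection{Cancellation schemes}

Fix $r\ge1$. Take variables $x_{ij}$ for $1\le i<j\le r$, put $x_{ji}=x_{ij}^{-1}$, and set
$$
Z_i=x_{i,i-1}\cdots x_{i,1}\,x_{i,r}\cdots x_{i,i+1}.
$$
Call a family of types $T_{ij}=T_{ji}$ \emph{compatible} if, whenever $i<i'<j<j'$, every element of $T_{ij}$ is adjacent to every element of $T_{i'j'}$. The next lemma is a form of \cite[Lemma 3.2]{CK1}; see also \cite[Section 3]{CK2}. We include a proof, since we need to keep track of the types.

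\begin{lem}\label{lem:cancel}\
\begin{enumerate}
\item If the family $(T_{ij})$ is compatible and $x_{ij}\in A_{T_{ij}}$, then $Z_1\cdots Z_r=1$.
\item Let $y_i\in A_{U_i}$ and $y_1\cdots y_r=1$. Then there are a compatible family with $T_{ij}\subseteq U_i\cap U_j$ and elements $x_{ij}\in A_{T_{ij}}$ such that $y_i=Z_i$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In the word $Z_1\cdots Z_r$, pair $x_{ij}$ with $x_{ji}$. Two pairs are linked only if their four indices are distinct and alternate, and in that case their values commute. Take a pair whose letters are closest together. Every letter between them belongs to a pair linked with it, so this pair can be cancelled. Now repeat the argument.

(2) Write each $y_i$ as a geodesic word, and pair the letters of $y_1\cdots y_r$ as in Section \ref{sec:raag}. No pair lies inside a single $y_i$, since a closest such pair could be cancelled. Sort the letters of $y_i$ by the index of the word that contains their partner, in the order $i-1,\dots,1,r,\dots,i+1$. Two letters that are in the wrong order belong to linked pairs, and so commute. Hence sorting does not change the element $y_i$.

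Let $x_{ij}$ be the subword formed by the letters of $y_i$ that are paired with letters of $y_j$, and let $T_{ij}$ be the set of generators in it. Any two pairs joining $y_i$ to $y_j$ are nested or linked, and therefore $x_{ji}=x_{ij}^{-1}$ in $A$. If $i<i'<j<j'$, then every pair joining $y_i$ to $y_j$ is linked with every pair joining $y_{i'}$ to $y_{j'}$. So the family is compatible.
\end{proof}

\begin{prop}\label{prop:cells}
Let $|U|\ge2$, and suppose that $\cS$ has no variables of type $U$. Then one can effectively construct a $0$-reduction of $\cS$ in which the $U$-cells are replaced by cells whose types are proper subsets of $U$, and the other cells are unchanged.
\end{prop}
\begin{proof}
Let $y_1\cdots y_r$ be a $U$-cell, and let $U_i$ be the type of the letter $y_i$. Then $U_i$ is a proper subset of $U$. Choose a compatible family with $T_{ij}\subseteq U_i\cap U_j$. Introduce variables $x_{ij}$ of type $T_{ij}$ inside the tile, and replace the cell by the $r$ cells $y_iZ_i^{-1}$, of types $U_i$. The tiles of $\cS'$ are obtained by doing this for all $U$-cells of a tile, in all possible ways. The ports do not change, and all models are admissible.

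Condition (R1) follows from Lemma \ref{lem:cancel}(2). By Lemma \ref{lem:cancel}(1), for every assignment the value of $y_1\cdots y_r$ is a product of conjugates of the values of the $y_iZ_i^{-1}$. So Lemma \ref{lem:subdiv} gives (R2) with $K=2$.
\end{proof}

\subsection{Example}

Let $U=\{a,b\}$, and consider a cell $y_1y_2y_3y_4$ whose letters have types $\{a\},\{b\},\{a\},\{b\}$. Only $T_{13}$ and $T_{24}$ can be non-empty, so the new cells are
$$
y_1x_{13}^{-1},\qquad y_2x_{24}^{-1},\qquad y_3x_{13},\qquad y_4x_{24}.
$$
If $a$ and $b$ are not adjacent, one of the two types must be empty. If they are adjacent, we may take $T_{13}=\{a\}$ and $T_{24}=\{b\}$. The solution $a^pb^qa^{-p}b^{-q}$ has $|pq|$ crossings, but the new system does not see them: it splits into a part of type $\{a\}$ and a part of type $\{b\}$.

\subsection{Types with one element}

\begin{prop}\label{prop:one}
Let $U=\{a\}$ be maximal among the types of cells of $\cS$. For every rational $\eps>0$ one can effectively construct an $\eps$-reduction of $\cS$ in which the $U$-cells are removed and no cells are added.
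\end{prop}
\begin{proof}
Erase all variables of empty type; their value is always $1$. By maximality, the clusters of $U$-cells are now connected components of the whole system. Let $e(Y)$ be the exponent sum of the coefficients of a cluster $Y$. Since $A_U$ is infinite cyclic, Lemma \ref{lem:standard} shows that $Y$ is solvable if and only if $e(Y)=0$. It also shows that $Y$ always has an assignment whose only possible defect is $a^{e(Y)}$.

Define $\lambda$ as in Section \ref{sec:constr}, and choose an integer $k\ge2\lambda/\eps$. Use as patterns the clusters $Y$ with at most $k$ cells and $e(Y)=0$, in trees with at most $k$ vertices. Allow each $U$-cell to belong to at most one recorded cluster, and call it large if it belongs to none. Store a $k$-marking of the large cells. Call a model admissible if the exponent sum of the coefficients of all large cells is $0$ and the number of markers is at most $2/k$ times the number of large cells. Finally, delete the $U$-cells and the slots of type $U$.

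For (R1), pass to a cover of girth greater than $k$ and record all clusters with at most $k$ cells. A cluster with $n>k$ cells has a $k$-marking with at most $2n/k$ markers.

For (R2), solve the recorded clusters, and give every other cluster $Y$ the assignment described above. Since $\sum e(Y)=0$, the chain $\sum a^{e(Y)}$ has $\scl$ equal to $0$. The number of its terms is at most the number of markers. Hence $\cost(\Lambda)\le\cost(\Lambda')+2\lambda|\Lambda|/k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Suppose that some cell has non-empty type, and choose $U$ maximal among the types of cells. If $|U|\ge2$, apply Proposition \ref{prop:var} and then Proposition \ref{prop:cells}. If $|U|=1$, apply Proposition \ref{prop:one}.

Consider the family of subsets of $V$ that are contained in the type of some cell. In both cases this family loses $U$ and gains nothing. So after at most $2^{|V|+1}$ reductions all cells have empty type. At each step we know the constant $K$ of the composition constructed so far, and we perform the next reduction with error at most $\eps K^{-2}2^{-|V|-1}$. The whole composition is then an $\eps$-reduction. \qed

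\section{The linear programme and the main theorem}\label{sec:main}

Let $W$ be a graph product of cyclic groups. Thus $W$ is the quotient of a right-angled Artin group $A$ by relations $a^{m_a}=1$, where $a$ ranges over a subset $V_0\subseteq V$ and $m_a\ge2$. The word problem in $W$ is uniformly decidable, and the order of every torsion element divides $\prod m_a$; see \cite{Gr}.

Let $c$ be a rational chain. Its stable commutator length is finite if and only if the exponent sum in $c$ of every generator outside $V_0$ is zero. Assume that this is so. After clearing denominators and deleting torsion elements, we may assume that $c=g_1+\dots+g_q$, where every $g_i$ has infinite order. If $q=0$ then $\scl_W(c)=0$, so let $q\ge1$.

Choose words $w_i$ in $V^{\pm1}$ that represent the $g_i$, and let $\ell$ be their total length. For a position $p$ in one of the cyclic words $w_i$, let $\sigma_p$ be the letter at $p$ and let $p^+$ be the next position.

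\subsection{The scheme of a chain}

A tile of the scheme $\cS(c)$ is an oriented triangle whose vertices are labelled by positions. It contains one cell of type $V$, the product of the words on its three sides. A side from $p$ to $p'$ is of one of two kinds.
\begin{itemize}
\item An \emph{interior side} carries $x^{\pm1}$, where $x$ is a variable of type $V$. It has a port of colour $(p,p',\pm)$, and the opposite colour is $(p',p,\mp)$.
\item A \emph{boundary side} is allowed only if $p'=p^+$. It carries $\sigma_p$ or $\sigma_p\,za^{\pm m_a}z^{-1}$, where $a\in V_0$ and $z$ is a variable of type $V$ inside the tile.
\end{itemize}
The triangles of a model glue to a compact oriented surface. For any assignment, each boundary component of this surface reads in $W$ a conjugate of a positive power of some $g_i$. We say that a model has \emph{degree $n$} if every position is the beginning of exactly $n$ boundary sides. This is a linear condition.

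\begin{lem}\label{lem:upper}
For every $\eta>0$ there is a solvable model $\Lambda$ of $\cS(c)$, of some degree $n\ge1$, with $|\Lambda|/n\le4\scl_W(c)+\ell+\eta$.
\end{lem}
\begin{proof}
Suppose that $h=\cl(g_1^n,\dots,g_q^n)$ is finite. Then there are words $r_1,\dots,r_t$ of the form $a^{\pm m_a}$ such that $(w_1^n,\dots,w_q^n,r_1,\dots,r_t)$ has genus at most $h$ in $A$. Choose $t$ minimal, and take a corresponding dissected surface of genus $h$.

We claim that $t\le n\ell$. An $a$-arc that begins on the boundary component $r_j$ ends at a letter of the opposite sign, and hence on a different component. Suppose that this component is $r_{j'}$. Paths parallel to the arc have labels that commute with $a$. So the curve that surrounds the arc and the two components has trivial label. Cutting along this curve and attaching a disc reduces $t$ by two, a contradiction. Therefore every $r_j$ is joined by an arc to one of the $n\ell$ letters of the words $w_i^n$, and the claim follows.

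Choose $n\ell$ vertices that separate the letters of the words $w_i^n$. Join the components $r_j$ to distinct vertices by disjoint simple paths, and cut along these paths. We get a surface $S$ of genus $h$ with $q$ boundary components. Its boundary is divided into $n\ell$ edges, with labels of the form $\sigma_p$ or $\sigma_p\,za^{\pm m_a}z^{-1}$.

The surface $S$ is not a disc, since the $g_i$ have infinite order. Hence it can be triangulated without further vertices. The number of triangles is $n\ell-2\chi(S)=n\ell+4h+2q-4$. The triangles form a model of degree $n$, and the labels give a solution. It remains to take $n$ large.
\end{proof}

\begin{lem}\label{lem:lower}
Every model $\Lambda$ of $\cS(c)$ of degree $n$ satisfies
$$
n\,(4\scl_W(c)+\ell)\le|\Lambda|+4\cost(\Lambda).
$$
\end{lem}
\begin{proof}
Take an assignment with defects $d_1,\dots,d_t$. Let $S$ be the surface of the model, with a disc removed from every defective triangle. It maps to a $K(W,1)$. Its boundary is $nc-\sum d_j$, up to chains that do not affect $\scl$.

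Consider a component $Q$ of $S$ with $F_Q$ triangles, $B_Q$ boundary sides and $t_Q$ removed discs. Counting vertices, edges and faces gives
$$
-\chi(Q)\le(F_Q-B_Q)/2+t_Q .
$$
The same bound holds for $-\chi^-(Q)$. Indeed, if $B_Q=0$ then the right-hand side is non-negative. If $B_Q>0$ then $Q$ is not a sphere, and it is not a disc because the $g_i$ have infinite order. By (\ref{eq:surf}),
$$
n\scl_W(c)\le\frac{|\Lambda|-n\ell}{4}+\frac t2+\scl_A\Bigl(\sum_jd_j\Bigr),
$$
and the lemma follows.
\end{proof}

\subsection{The main theorem}

Given a rational $\eps>0$, apply Proposition \ref{prop:main} to $\cS(c)$, and let $\cS'$ be the resulting scheme. Consider the non-negative real vectors, indexed by the tiles of $\cS'$, which are balanced, satisfy the admissibility inequalities, and have shadow of degree $1$. Let $\mu(\eps)$ be the minimum, over these vectors, of the total number of tiles in the shadow. This is a finite linear programme with rational coefficients, and it is constructed effectively.

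\begin{thm}\label{thm:main}
The programme is feasible, and
$$
\mu(\eps)\le4\scl_W(c)+\ell\le(1+4\eps)\,\mu(\eps).
$$
Consequently, $\scl_W(c)$ can be computed to any prescribed precision, uniformly in $W$ and $c$.
\end{thm}
\begin{proof}
By (R1), each model provided by Lemma \ref{lem:upper} has a cover which is the shadow of an admissible model of $\cS'$. Passing to a cover does not change the ratio of the number of tiles to the degree. Dividing the vector of the admissible model by this degree gives a feasible point. This proves the first inequality.

The minimum is attained at a rational point. For some $n\ge1$, the $n$-fold multiple of this point is the vector of an admissible model $\Lambda'$. Its shadow $\Lambda$ has degree $n$, and $|\Lambda|=n\mu(\eps)$. All cells of $\cS'$ have empty type, so $\cost(\Lambda')=0$. By (R2), $\cost(\Lambda)\le\eps|\Lambda|$. Lemma \ref{lem:lower} now gives the second inequality.

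Thus the rational number $(\mu(\eps)-\ell)/4$ differs from $\scl_W(c)$ by at most $\eps\mu(\eps)$. The two inequalities also give $\mu(\eps)\le5\mu(1)$. To reach precision $\delta$, we first compute $\mu(1)$ and then take $\eps=\delta/(5\mu(1))$.
\end{proof}

\begin{cor}
In a right-angled Artin group or a right-angled Coxeter group, every finite value of $\scl$ on a rational chain is a computable real number. Given an element $g$ of the commutator subgroup and a rational $\delta>0$, one can effectively find $n\ge1$ and an expression of $g^n$ as a product of at most $n(\scl(g)+\delta)$ commutators.
\end{cor}
\begin{proof}
The first statement is part of Theorem \ref{thm:main}. For the second, compute a rational number $r$ with $\scl(g)<r\le\scl(g)+\delta$. Then enumerate the expressions of powers $g^n$ as products of commutators until one with at most $nr$ factors appears.
\end{proof}

\end{document}
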